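\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{The minimal di-boson signal of a composite Heavy Vector Triplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The di-boson rate of a Heavy Vector Triplet is controlled by the product of its couplings to the fermions and to the Higgs current. The interpretation of the 2015 ATLAS excess and the current mass limits both rest on a benchmark value of this product, which in the effective theory could be arbitrarily small. We prove that it is bounded from below in all local multi-site and five-dimensional composite Higgs models with elementary light fermions, for any number of sites and any metric. At strong coupling the bound reads $a_\rho\geq1/\sqrt2$. We also find the exact boundary of these models in the coupling plane used by ATLAS and CMS, and the smallest production rate at given Goldstone decay constant. All three results are optimal. They guarantee a di-boson signal for a narrow triplet, whatever its other decay modes, and turn published searches into geometry-independent limits.
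\end{abstract}
\maketitle

\noindent{\bf Introduction:}

If the Higgs boson is a pseudo-Goldstone boson of a new strong sector, the currents of that sector create spin one particles. Among them is a triplet of SU$(2)_L$ with zero hypercharge. Its LHC phenomenology is described by the Heavy Vector Triplet (HVT) Lagrangian \cite{HVT}, in terms of a mass $m_V$, a coupling $g_F$ to the fermion doublets and a coupling $g_H$ to the Higgs current. Thamm, Torre and Wulzer \cite{TTW} showed that a $2$\,TeV triplet in the composite benchmark ``Model~B'' could fit the ATLAS di-boson excess \cite{excess} and survive the other $8$\,TeV searches. The $13$\,TeV data did not confirm the excess, and Model~B is now excluded below $4.4$\,TeV by ATLAS \cite{ATLAScomb} and below $4.8$\,TeV by CMS \cite{CMScomb}.

These limits, like the original fit, refer to one value of
\be
a\equiv-\frac{g_Fg_H}{g^2}\,,
\ee
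where $g$ is the SU$(2)_L$ coupling. The value is $a=1$, and the recent extension of the framework to top partners \cite{Vignaroli} adopts it as well. The choice matters, because at fixed width the di-boson rate is proportional to $a^2$. In the effective theory of ref.~\cite{CMPR} one has $a\simeq a_\rho^2$, with $a_\rho$ a free parameter. The experimental scans of the $(g_H,g_F)$ plane leave an allowed region around $g_F=0$, and do not tell whether a composite triplet can sit there.

In explicit models $a$ is known case by case. For $g\to0$ it is $1/2$ in the two-site model \cite{DCHM,CS}, and $0.81$ and $1.11$ in a flat and in an AdS extra dimension \cite{HS}. It has been argued that the lightest vector has approximately universal couplings \cite{HYS} and that it approximately saturates the Goldstone form factor for any metric \cite{HS}. The exact geometry-independent statements on these couplings that we know of are sum rules over the whole tower \cite{SS,HS,DP,BRW}. They give no lower bound on $a$, since the heavier states can contribute with either sign. In this article we derive optimal bounds on the couplings of the lightest triplet alone, and we work out the signal that they guarantee.\\ \ \\
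{\bf The model:}

We consider a chain of sites $i=0,\ldots,N$ with SO$(5)$ link fields $\Omega_i$ \cite{SS,DCHM,4DCH},
\be\label{lag}
{\cal L}=-\sum_{i=0}^N\frac{(F^{A}_{i\,\mu\nu})^2}{4g_i^2}+\sum_{i=1}^N\frac{f_i^2}{4}\,{\rm Tr}\,|D_\mu\Omega_i|^2\,,
\ee
where $D\Omega_i=\partial\Omega_i-iA_{i-1}\Omega_i+i\Omega_iA_i$ and ${\rm Tr}\,T^AT^B=\delta^{AB}$. The electroweak group is gauged at site $0$, SO$(4)$ at site $N$ and SO$(5)$ in between. The number $N$ and the positive parameters $g_i^2$, $f_i^2$ are arbitrary. As in Model~B, the light fermions are elementary, i.e.~they live at site $0$. No assumption is made on the top quark and its partners. We compute the couplings at tree level and before electroweak symmetry breaking, neglecting corrections of order $v^2/f^2$ and $m_W^2/m_V^2$. The mixing of elementary and composite vectors is treated exactly.

The Goldstone decay constant is given by $1/f^2=\sum_i1/f_i^2$. We place the sites on the interval $0\leq y\leq1$, with spacings $\Delta y_i=f^2/f_i^2$, and interpolate the gauge fields linearly. We also introduce a measure $dM$ with weight $1/g_i^2$ at site $i$. A five-dimensional model \cite{ACP} with gauge action $-\frac14\int dz\,w(z)F_{MN}^2$ in conformal coordinates corresponds to $dM=w\,dz$ and $dy=f^2dz/2w$, and brane kinetic terms add point weights. Metric and dilaton enter only through $w$. Our arguments apply to any positive measure of finite total weight, so they cover chains and extra dimensions at once.

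By eq.~\eqref{lag}, the profile $\psi(y)$ of an SU$(2)_L$ triplet of mass $m$ obeys
\be\label{weak}
\int_0^1\chi'\psi'\,dy=\lambda\int\chi\,\psi\,dM\,,\qquad\lambda=\frac{2m^2}{f^2}\,,
\ee
for every test function $\chi$, with $\int\psi^2dM=1$. The constant solution is the Standard Model $W$, so that $\int dM=1/g^2$. From now on $\psi$ and $\lambda$ refer to the first excited mode, which is the HVT and satisfies $\int\psi\,dM=0$.

The coupling to the Higgs follows from setting $\Omega_i=\exp(i\sqrt2f\Pi/f_i^2)$, with $\Pi$ the Goldstone matrix. Defining $\bar A_i=(A_{i-1}+A_i)/2$ and $\Delta A_i=A_i-A_{i-1}$,
\be
\Omega_i^{-\frac12}D\Omega_i\,\Omega_i^{-\frac12}=\frac{i\sqrt2f}{f_i^2}\big(\partial\Pi-i[\bar A_i,\Pi]\big)+i\Delta A_i+\ldots
\ee
The omitted terms are of order $\Pi^2\Delta A$ or $\Pi^3$ and do not affect the $A\Pi\Pi$ vertex. The mixing of $\partial\Pi$ with $\Delta A_i$ has the same coefficient on every link and cancels in the sum, because the broken generators are not gauged at the ends. Link $i$ thus carries a fraction $\Delta y_i$ of the Higgs kinetic term, minimally coupled to $\bar A_i$. The HVT couplings are therefore
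\be\label{coup}
g_F=\psi(0)\,,\qquad g_H=\int_0^1\psi\,dy\,,
\ee
in the normalisation of refs.~\cite{ATLAScomb,CMScomb}. We define $g_V\equiv g^2/|g_F|$.

We also need the mass $m_D$ of the lightest triplet with the elementary gauge field switched off. Its profile $\phi$ vanishes at $y=0$ and obeys eq.~\eqref{weak}, with $\lambda_D=2m_D^2/f^2$, for all $\chi$ that vanish there. The mass shift
\be
\delta\equiv m_V^2/m_D^2-1
\ee
measures the elementary-composite mixing and is small at strong coupling. It is $0.05$ in Model~B. In Planck-to-TeV AdS without brane terms $m_V/m_D\simeq2.45/2.405$ \cite{RS}, which gives $0.04$. In general $\delta\leq g_0^2/g^2-1$. Indeed $\phi-g^2\int\phi\,dM$ is a trial function for $\lambda$, and by the Schwarz inequality its squared norm is at least $g^2/g_0^2$ times that of $\phi$.\\ \ \\
{\bf Bounding the couplings:}

Our first result is that, for any geometry with $\delta<1$,
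\be\label{R1}
a\geq\frac{1-\delta}{2}\,P\,,\qquad P\equiv\prod_{n\geq2}\frac{m_n^2}{m_n^2-m_V^2}\geq1\,,
\ee
where $m_n$ are the masses of the heavier triplets. For $\delta\to0$ this gives $a_\rho\geq1/\sqrt2$. The second result involves only $g_F$ and $g_H$:
\be\label{R2}
2\,|g_Fg_H|+g_F^2\geq g^2\qquad{\rm if}\quad g_0^2\leq g^2+g_V^2\,.
\ee
The condition is mild, as it holds whenever the elementary coupling is below the composite one. The third result is unconditional and limits how small the production coupling can be:
\be\label{R3}
g_V+\frac{g^2}{g_V}\leq\frac{\sqrt2\,m_V}{f}\,.
\ee

None of the three can be improved, because the two-site model, $N=1$, saturates them all. There $\psi$ is linear, with $\psi(0)=-g_0^2/\sqrt\lambda$, $\psi(1)=g_1^2/\sqrt\lambda$, $\lambda=g_0^2+g_1^2$ and $\lambda_D=g_1^2$. Hence $\delta=g_0^2/g_1^2=g_F^2/g^2$ and $a=(1-\delta)/2$. Varying $g_0/g_1$ between $0$ and $1$ traces the whole boundary of the region \eqref{R2} with $0<|g_F|<g$.

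We start the proofs from the shape of the profiles. By Sturm's oscillation theorem \cite{GK}, $\phi$ can be taken positive and $\psi$ changes sign exactly once, at a point $y_0$. We choose $\psi(0)=-b<0$ and $\psi(1)=c>0$, so that $b=|g_F|$. Eq.~\eqref{weak} gives the slope
\be\label{slope}
u(y)\equiv\psi'(y)=-\lambda\int_{[0,y]}\!\psi\,dM=\lambda\int_{(y,1]}\!\psi\,dM\,.
\ee
Thus $\psi$ is non-decreasing, convex on $[0,y_0]$ and concave on $[y_0,1]$. In the same way $\phi$ is non-decreasing and concave on $[0,1]$. Since $-b\leq\psi\leq c$,
\be\label{E}
E\equiv\frac{bc}{g^2}-1=\int(\psi+b)(c-\psi)\,dM\geq0\,,
\ee
which is the Bhatia--Davis variance inequality \cite{BD}.

Eq.~\eqref{R3} follows at once, because $\lambda=\int u^2dy\geq(b+c)^2$ and $c\geq g^2/b$.

The key to eq.~\eqref{R1} is that the profile lies above a straight line in every geometry:
\be\label{line}
\psi(x)\geq c\,\big[1-(1+\delta)(1-x)\big]\,,\qquad0\leq x\leq1\,.
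\ee
Take first $x\leq y_0$. Define $\Psi=\psi-\psi(x)$ and $\Phi=\phi-\phi(x)$ on $[x,1]$, and set both to zero on $[0,x]$. They are non-negative. We use $\Phi$ as a test function for $\psi$, and $\Psi$ as a test function for $\phi$. In both cases the left-hand side of eq.~\eqref{weak} is $\int_x^1\phi'\psi'dy$, so
\be\label{green}
\lambda_D\int\Psi\,\phi\,dM=\lambda\int\Phi\,\psi\,dM\,.
\ee
On $[x,1]$ we have the two estimates
\be
\psi\leq\frac{c}{c-\psi(x)}\,\Psi\,,\qquad\Phi\leq(1-x)\,\phi\,.
\ee
The first is equivalent to $\psi(x)\,(c-\psi)\leq0$. The second holds because concavity gives $\phi(x)\geq x\,\phi(1)\geq x\,\phi$. We insert them in this order in eq.~\eqref{green} and divide by $\int\Psi\phi\,dM>0$. The result is $\lambda_D\leq\lambda\,c\,(1-x)/[c-\psi(x)]$, which is eq.~\eqref{line}. On $[y_0,1]$ the inequality holds at both ends and $\psi$ is concave, so it holds throughout.

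Integrating eq.~\eqref{line}, and evaluating it at $x=0$, we obtain
\be\label{two}
g_H\geq\frac{1-\delta}{2}\,c\,,\qquad b\leq\delta\,c\,.
\ee
With $bc\geq g^2$ this proves $a\geq(1-\delta)/2$. Equality requires a linear $\psi$ and $E=0$, hence a measure supported at the two ends. The two-site model is thus the unique minimiser.

The factor $P$ comes from a standard identity for tridiagonal matrices \cite{Parlett}. The corner element of the resolvent of eq.~\eqref{weak} is a constant divided by the characteristic polynomial, and the zero mode fixes the constant. With $\lambda_0=0$ and $\lambda_1=\lambda$,
\be
\sum_{n\geq0}\frac{\psi_n(0)\psi_n(1)}{s-\lambda_n}=\frac{g^2}{s\prod_{n\geq1}(1-s/\lambda_n)}\,.
\ee
In the continuum the polynomial is replaced by a Wronskian, which has the same product form \cite{KK}. The residue at $s=\lambda_1$ gives $bc=g^2P$, completing the proof of eq.~\eqref{R1}.

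As a check, for $\delta\to0$ one finds $(P,\,g_H/c)=(4/\pi,\,2/\pi)$ in flat space and $(1.60,\,0.69)$ in AdS. The products reproduce the values $0.81$ and $1.11$ of ref.~\cite{HS}. Notice also that a nearby second triplet can only raise the bound. A weakly visible triplet is therefore automatically isolated: $a\leq1$ and $\delta\leq0.1$ imply $m_2>1.3\,m_V$.

We turn to eq.~\eqref{R2}, for which it suffices to show $g_H\geq\kappa\equiv(g^2-b^2)/2b$. Let $\ell$ be the largest slope, reached at $y_0$. To the right of $y_0$ the profile is concave, $1-y_0\geq c/\ell$, and $c/2\geq\kappa$ by eq.~\eqref{E}. Therefore
\be\label{right}
\ell\int_{y_0}^1(\psi-\kappa)\,dy\geq c\,\Big(\frac c2-\kappa\Big)\,.
\ee
To the left we write $\ell=u+(\ell-u)$. The first term is integrated exactly, and in the second we use $\psi\geq-b$:
\be\label{left}
\ell\int_0^{y_0}(\psi-\kappa)\,dy\geq-\frac{b^2}{2}-\kappa b-(b+\kappa)\,I\,,
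\ee
where $I=\int_0^{y_0}(\ell-u)\,dy$. In this range eq.~\eqref{slope} gives $u\geq\lambda b/g_0^2$ and $du=\lambda|\psi|\,dM$. An integration by parts then yields
\begin{align}
I&\leq\frac{g_0^2}{\lambda b}\int_0^{y_0}(\ell-u)\,u\,dy\nonumber\\
&=\frac{g_0^2}{b}\int_{\psi<0}(\psi+b)\,|\psi|\,dM\leq\frac{g_0^2\,E}{b+c}\,.
\end{align}
The last step uses eq.~\eqref{E} and $|\psi|\leq b\,(c-\psi)/(b+c)$, valid for $-b\leq\psi\leq0$. We now add eqs.~\eqref{right} and \eqref{left}, using $(c-b)/2-\kappa=g^2E/2b$ and $b+\kappa=(g^2+b^2)/2b$:
\be
\ell\,(g_H-\kappa)\geq E\;\frac{g^2(b+c)^2-g_0^2\,(g^2+b^2)}{2b\,(b+c)}\,.
\ee
Since $b+c\geq(g^2+b^2)/b$, the numerator is non-negative for $g_0^2\leq g^2+g^4/b^2$. This proves eq.~\eqref{R2}.

Some condition on $g_0$ is necessary. If the weight at $y=0$ of a two-site model is moved to $y=\epsilon$, then $E$ stays zero and $g_H=\kappa-\epsilon\,(b+\kappa)<\kappa$. Models with no ultraviolet kinetic term are covered by eq.~\eqref{R1}.\\ \ \\
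{\bf Bounding the signal:}

We focus on the charged component $V^\pm$, because the neutral channels also receive contributions from the hypercharge partners. Its partial widths are $g_H^2m_V/192\pi$ into each of $WZ$ and $Wh$, and $g_F^2m_V/48\pi$ per fermion doublet and colour \cite{HVT}. With twelve elementary doublets they add up to
\be
\Gamma_0=\frac{m_V}{96\pi}\,\big(g_H^2+24\,g_F^2\big)\,.
\ee
The actual width $\Gamma\equiv\gamma\,m_V$ may be much larger, owing to a composite top quark or to top partners \cite{GL,Vignaroli}, and we leave it free. The Drell--Yan cross-section is $g_F^2\,\hat\sigma(m_V)$, where $\hat\sigma$ depends only on the parton luminosities. For a narrow and isolated resonance,
\be\label{xs}
\sigma_{WZ}=\sigma_{Wh}=\frac{g^4\hat\sigma}{192\pi}\,Q\,,\quad Q\equiv\frac{a^2}{\gamma}\,,\quad\sigma_{\ell\nu}=\frac{g_F^4\hat\sigma}{48\pi\gamma}\,,
\ee
with $\sigma_{\ell\nu}$ referring to one lepton flavour. Eq.~\eqref{R1} becomes
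\be\label{floor}
Q\geq\frac{(1-\delta)^2}{4\gamma}\,,
\ee
whatever the other decay modes are. At equal width, a strongly coupled triplet can be fainter than in Model~B by a factor of about four, and no more.

Eq.~\eqref{R2} becomes a relation among observables,
\be\label{nolose}
4\sqrt{\sigma_{WZ}}+\sqrt{\sigma_{\ell\nu}}\geq\sqrt{\sigma_{\rm seq}}\,.
\ee
Here $\sigma_{\rm seq}=g^4\hat\sigma/48\pi\gamma$ is the $\ell\nu$ cross-section of a $W'$ of the same mass and width with Standard Model fermion couplings. The triplet cannot hide from both searches at once. Eq.~\eqref{R2} also limits the freedom, noted in ref.~\cite{TTW}, to enhance the leptonic signal by lowering $a_\rho$. For $|g_F|<g$ it gives
\be
\frac{\sigma_{\ell\nu}}{\sigma_{WZ}}\leq\frac{16\,g_F^4}{(g^2-g_F^2)^2}\,,
\ee
and the example $a_\rho=1/\sqrt2$ chosen there already reaches this maximum.

For numerical purposes we take $g^2=0.427$ and $\delta\leq0.1$, so that $a\geq0.45$. A floor that depends on $f$ rather than on $\gamma$ follows from writing
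\be
Q=\frac{\Gamma_0}{\Gamma}\,\frac{96\pi}{D}\,,\qquad D=g_V^2+\frac{24\,g^4}{g_H^2}\,.
\ee
Eqs.~\eqref{E} and \eqref{two} imply $g_H\geq0.45\,g_V$ and $g_H^2\geq g^2(1-\delta)^2/4\delta$. The second term of $D$ is thus at most $\min(21.6/g_V^2,\,5.06)$, and the two entries cross at $g_V^2=4.27$. By convexity,
\be\label{D}
D\leq\max\big(9.4,\;G+21.6/G\big)\,,
\ee
where $G$ is the largest $g_V^2$ allowed by eq.~\eqref{R3}. Higgs couplings require $v^2/f^2\lesssim0.1$ (see e.g.~ref.~\cite{Vignaroli}), i.e.~$f\gtrsim0.78$\,TeV. At this value $G=12.3$ for $m_V=2$\,TeV and $G=28.7$ for $m_V=3$\,TeV. This gives $96\pi/D\geq21.5$ and $10.2$, respectively.\\ \ \\
{\bf LHC searches:}

We normalise eq.~\eqref{xs} to the $13$\,TeV predictions quoted by ATLAS \cite{ATLAShad}. For hadronically decaying $WZ$ at $2$ $(3)$\,TeV they are $13$ $(1.3)$\,fb in Model~B, which has $Q=33.2$. They are $8.3$ $(0.75)$\,fb in the weakly coupled Model~A, which has $g_H=-0.56$, $g_F=-0.55$ and $Q=20.8$. Dividing by the hadronic branching ratios, $0.67\times0.70$, the two models give the same $\sigma_{WZ}/Q$ within $10\%$, as they should. We use the lower values, $0.83$\,fb at $2$\,TeV and $0.077$\,fb at $3$\,TeV. The guaranteed rates are collected in Table~\ref{tab}.

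\begin{table}[t]
\begin{center}
\begin{tabular}{l|c|c}
\hline\hline
 & $m_V=2$\,TeV & $m_V=3$\,TeV\\
\hline
Model B & $28$ & $2.8$\\
\hline
$\Gamma=\Gamma_0$, $f\geq0.78$\,TeV & $\geq18$ & $\geq0.79$\\
any decays, $\gamma\leq3\%$ & $\geq5.6$ & $\geq0.52$\\
any decays, $\gamma\leq5\%$ & $\geq3.4$ & $\geq0.31$\\
\hline\hline
\end{tabular}
\caption{$\sigma_{WZ}=\sigma_{Wh}$ in fb at $13$\,TeV, at leading order. The last three rows hold for any geometry with $\delta\leq0.1$.}\label{tab}
\end{center}
\end{table}

In comparing with data we take the narrow-resonance limits to apply for $\gamma\leq5\%$, the range considered in refs.~\cite{ATLAScomb,CMScomb}. We use only numbers stated explicitly by the collaborations, which makes our limits conservative.

Consider first the mass of the old excess. The ATLAS $95\%$~CL limit on $\sigma_{Wh}$ ranges from $6.8$ to $0.53$\,fb between $1.5$ and $5$\,TeV \cite{ATLASVH}. Even the weakest value requires $Q<8.2$ at $2$\,TeV. The best fit of ref.~\cite{TTW} has $Q\simeq37$ and is excluded, as is well known. Eqs.~\eqref{floor} and \eqref{D} extend the exclusion to triplets far too faint to have caused the excess. In any geometry with $\delta\leq0.1$, a narrow $2$\,TeV triplet is ruled out if $\gamma<2.4\%$. For $f\geq0.78$\,TeV it is also ruled out if $\Gamma<2.6\,\Gamma_0$.

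At higher masses we use the semi-leptonic $WZ$ search of ATLAS \cite{ATLASsemi}, which excludes Model~A up to $3.9$\,TeV. It therefore excludes every narrow triplet with $Q\geq20.8$ in the same range. For $\Gamma=\Gamma_0$ this means $D\leq14.5$, which eq.~\eqref{D} ensures for $G\leq12.8$, i.e.~for $m_V\leq2.6\,f$. Such a triplet is necessarily narrow. Indeed
\be
g_H=-b+\int_0^1(1-y)\,u\,dy\leq\sqrt{\frac23}\,\frac{m_V}{f}
\ee
by the Schwarz inequality, in agreement with the known sum rule \cite{SS,HS,DP}. Moreover $|g_F|\leq2g_H/9$ by eq.~\eqref{two}, so that $\gamma\leq3.3\%$. For an isolated TeV-scale triplet with $\Gamma=\Gamma_0$ and $\delta\leq0.1$ we conclude that
\be\label{limit}
m_V>\min\big(2.6\,f,\;3.9\,{\rm TeV}\big)
\ee
at $95\%$~CL, for any number of sites and any metric.

Eq.~\eqref{limit} does not raise the $4.8$\,TeV limit on Model~B. That limit cannot be extended to the whole class, since a two-site model with the same width has a four times smaller rate. The general criterion is eq.~\eqref{floor}: all geometries with mass shift up to $\delta$ and relative width up to $\gamma$ are excluded wherever the limit on the Model~B di-boson signal strength falls below $(1-\delta)^2/(133\,\gamma)$. For $\delta=0.1$ and $\gamma=5\%$ the threshold is $0.12$. We have not applied it to the full limit curves.\\ \ \\
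{\bf Conclusions:}

We showed that locality in theory space, or in an extra dimension, keeps the lightest composite triplet visible. The parameter $a_\rho$, which is free in the effective theory and fixed by hand in the benchmark, cannot fall below $1/\sqrt2$ at strong coupling. Eqs.~\eqref{R1}--\eqref{R3} give the optimal constraints at finite mixing. They provide the searches with a definite target: a narrow triplet that is not found at the rates of Table~\ref{tab} is absent from the entire class. The curve $2|g_Fg_H|+g_F^2=g^2$ could be drawn directly on the ATLAS and CMS coupling planes for this purpose.

The bounds can be evaded only by leaving the stated assumptions. One can add non-local terms, such as the extra Goldstone kinetic term of ref.~\cite{4DCH}, higher-derivative operators or symmetry breaking in the bulk. One can also make the light quarks partially composite. A broad triplet still obeys the coupling bounds, but narrow-resonance searches no longer apply to it. The Goldstone nature of the Higgs, on the other hand, is not essential for eq.~\eqref{R1}. Since eq.~\eqref{line} holds point by point, the same bound follows for any Higgs profile with mean position $\langle y\rangle\geq1/2$, including a Higgs on the infrared brane.

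\end{document}
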